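# A finitely axiomatizable maximal logic with the disjunction property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finitely axiomatizable superintuitionistic logic that has the disjunction property and has no proper consistent extension with that property. Łukasiewicz conjectured in 1952 that Heyting's calculus is such a logic, and Kreisel and Putnam refuted him. Medvedev's logic is maximal in the required sense, but it has recently been shown to have no recursive axiomatization. Our logic has the finite model property, and its non-theorems are exactly the formulas rejected by Łukasiewicz's rules. There are infinitely many such calculi, and their intersection is intuitionistic logic. The axioms are obtained from the recursion theorem: they force every sufficiently branching frame to reproduce small frames of the same axioms.

## 1. Introduction

A superintuitionistic logic $L$ has the *disjunction property* (DP) if $\varphi\vee\psi\in L$ implies $\varphi\in L$ or $\psi\in L$. Call $L$ *DP-maximal* if it is maximal among the consistent logics with the DP. Such logics exist by Zorn's lemma. In this paper we show that a DP-maximal logic can be given by finitely many axioms.

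Section 1.1 gives the history of the question and Section 1.2 states the results. Section 2 collects preliminaries. In Section 3 we define the calculus and prove that it has the finite model property. Section 4 proves the DP, and Section 5 proves maximality. Section 6 lists open problems, and Section 7 records where the methods come from.

### 1.1. Brief history of the problem

Łukasiewicz [13] proposed to describe the non-theorems of a calculus $L$ by the following rules of *rejection*:

- $\bot$ (equivalently, a variable) is rejected;
- if a substitution instance of $\varphi$ is rejected, so is $\varphi$;
- if $\varphi\to\psi\in L$ and $\psi$ is rejected, so is $\varphi$;
- if $\varphi$ and $\psi$ are rejected, so is $\varphi\vee\psi$.

No consistent extension of $L$ with the DP contains a rejected formula. So if the rejected formulas are exactly the non-theorems, then $L$ is DP-maximal. Łukasiewicz conjectured that this holds for intuitionistic logic $\mathsf{IPC}$.

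Kreisel and Putnam [11] found a stronger calculus with the DP. Kirk [10] showed that there is no greatest consistent logic with the DP, and Maksimova [14] showed that the logic of finite binary trees is not DP-maximal. Miglioli [17] obtained infinitely many DP-maximal logics. Chagrov [2] and Ferrari and Miglioli [7] obtained a continuum. These counting arguments use families of incompatible logics with the DP and do not axiomatize their maximal extensions. Further examples were described in [8]. For surveys see [3] and [4, Ch. 15].

The principal example is Medvedev's logic $\mathsf{ML}$, which is DP-maximal by a theorem of Levin [12] (see also [14, 20]). Skura [21] gave a rejection calculus for it. However, $\mathsf{ML}$ is not finitely axiomatizable, by Maksimova, Skvortsov and Shehtman [15]. Almeida and Knudstorp [1] and Pawlowski [19] have now proved that it is undecidable, and hence not recursively axiomatizable. This leaves the following question, which to our knowledge has remained open.

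**Problem 1.1 (Maximal constructive calculi).** Is some DP-maximal logic finitely axiomatizable? Is there a calculus for which Łukasiewicz's conjecture is true?

### 1.2. Main results and consequences

We answer both questions positively.

**Theorem 1.2.** *For every $n$ there is a superintuitionistic logic $L$ such that:*

1. *$L$ is finitely axiomatizable and has the finite model property, and hence is decidable;*
2. *$L$ is DP-maximal;*
3. *Łukasiewicz's rules reject exactly the formulas outside $L$;*
4. *every poset of depth at most $n$ validates $L$.*

**Corollary 1.3.** *$\mathsf{IPC}$ is the intersection of the finitely axiomatizable DP-maximal logics. In particular, there are infinitely many of them.*

*Proof.* The first claim follows from (4) and the finite model property of $\mathsf{IPC}$. Each of these logics properly extends $\mathsf{IPC}$, by [11]. Since $\mathsf{IPC}$ has the DP, it is not an intersection of finitely many proper extensions. ∎

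Here is the plan of the proof. A consistent logic with the DP has frames containing arbitrarily large trees of points whose branches have disjoint sets of successors. Our axioms make such a frame contain special points called *workspaces*. A workspace carries a finite path, a computation along that path, and a subframe, the *payload*, which must map onto the output of the computation. The computation lists finite frames of the axioms themselves. It follows that every consistent extension with the DP is valid on all the listed frames.

Most of the work goes into showing that these demands can be met (Section 4) and that the listed frames are complete for the calculus (Section 5.1).

## 2. Preliminaries

We use the standard Kripke semantics [4], and write $[N]=\{1,\dots,N\}$. **Fix a multiple $d\ge 6$ of $3$.**

### 2.1. Posets and canonical frames

If $x\le y$, we say that $x$ *sees* $y$ and that $y$ is a *successor* of $x$. Maximal points are called *final*, and $m(x)$ is the set of final successors of $x$. Points $x,y$ are *apart* if $m(x)\cap m(y)=\varnothing$. The *depth* of $x$ is the supremum of the sizes of chains in ${\uparrow}x$. A point is *deep* if its depth is at least $d$, and *shallow* otherwise.

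Let $Z$ be a set of final points. A point $x$ *meets* $Z$ if $m(x)\cap Z\neq\varnothing$, and is *$Z$-free* otherwise. It *lies within* $Z$ if $m(x)\subseteq Z$. It is *$Z$-pure* if it is **non-final** and lies within $Z$.

A poset is *top-finite* if it has finitely many points of depth at most $d$, and every deep point sees a point of depth exactly $d$. We use the following standard facts [4, Ch. 8 and §10.4].

**Proposition 2.1 (Canonical frames).** *Let $W$ be the canonical frame of a logic in finitely many variables. Then $W$ is top-finite, and every upset of points of depth at most $d$ is definable. If $x<y$, some definable upset contains $y$ but not $x$. If $U$ is a definable upset, every point outside $U$ sees a maximal point of $W\setminus U$.*

### 2.2. Expressions

An *expression* is built from propositional variables, which denote upsets, using the **classical** connectives and $\Box$ ("at every successor"). We put $\Diamond=\neg\Box\neg$.

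Every expression $\Box\theta$ is effectively equivalent, in all Kripke models, to an intuitionistic formula. Indeed, by induction $\theta$ is a Boolean combination of intuitionistic formulas. Put it in conjunctive normal form, and note that $\Box(\neg\alpha\vee\beta)$ is the intuitionistic implication from $\alpha$ to $\beta$. By *the axiom $\theta$* we mean the formula equivalent to $\Box\theta$.

A valuation is *shallow* if all its values consist of shallow points. A *set variable* is an expression $\bigvee_{k<d}(p_k\wedge\neg q_k)$ in variables of its own. Under a shallow valuation it can denote any set of shallow points, since such a set is a union of fewer than $d$ antichains.

In a top-finite poset, the expressions
$$\mathrm{mt}\,X:=\Diamond\Box X,\qquad \mathrm{in}\,X:=\Box\Diamond X$$
say that some, respectively every, final successor satisfies $X$. With reserved variables $h_1,\dots,h_{d-1}$, put
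$$\delta_1:=\top,\qquad \delta_{k+1}:=\Diamond(\neg h_k\wedge\Diamond(h_k\wedge\delta_k)).$$
Under any valuation, $\delta_k$ implies depth at least $k$. The converse holds when each $h_j$ has its *intended* value, the set of points of depth at most $j$.

### 2.3. Dependencies

A *dependency* is a first-order sentence $\forall\bar x\,(R(\bar x)\to\theta(\bar x))$, where the variables $\bar x$ are distinct and $\theta$ is positive existential, with equality allowed. Dependencies are *preserved under images*: they remain true if every relation is replaced by its image under one and the same function.

A dependency is *simple* if $\theta$ has the form $\bigvee_j\exists\bar y\,(S_j(\bar y)\wedge\varepsilon_j)$, where the $\bar y$ are distinct and each $\varepsilon_j$ is a conjunction of equations $x_a=y_b$.

Any finite set of dependencies can be made simple by adding relation symbols. Write $\theta$ as a disjunction of existentially quantified conjunctions. For each disjunct introduce a symbol with one place for each class of equated variables, and let it imply each relational atom of that disjunct. The new dependencies imply the old ones, and every model of the old ones expands to a model of the new ones.

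The *standard* relations on $[N]$ are $\mathsf{First}=\{1\}$, $\mathsf{Last}=\{N\}$ and $\mathsf{Succ}=\{(i,i+1):i<N\}$.

**Lemma 2.2 (Verification).** *Suppose finitely many relations $R_N$ on $[N]$ are computed in time polynomial in $N$. From the algorithm and its time bound one can compute a finite set $\Delta_0$ of dependencies, with symbols including $\mathsf{First},\mathsf{Last},\mathsf{Succ}$ and the $R$, such that for all $N\geq 2$:*

1. *the standard structure on $[N]$ expands to a model of $\Delta_0$ in which $R=R_N$;*
2. *in every finite model of $\Delta_0$ whose relations $\mathsf{First},\mathsf{Last},\mathsf{Succ}$ are contained in the standard ones on $[N]$, we have $R\subseteq R_N$.*

*Proof.* On these structures, every polynomial-time relation is defined by a negation-free Datalog program, that is, as the least model of finitely many Horn rules. The program is obtained effectively from the clocked algorithm [18, 5]. We may assume that every variable of a rule occurs in a relational atom of its body. Choose $k$ so that all derivable facts have derivations of height at most $N^k$.

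For each derived symbol $R$ add a symbol $R^*(\bar x,\bar s)$, where $\bar s$ is a $k$-tuple. Take the dependency $R(\bar x)\to\exists\bar s\,R^*(\bar x,\bar s)$. Take also a dependency saying that if $R^*(\bar x,\bar s)$ holds, then the body of some rule instance with head $R(\bar x)$ holds. In this body, each derived atom $S(\bar y)$ is replaced by "$S^*(\bar y,\bar s')$ for the lexicographic predecessor $\bar s'$ of $\bar s$". The predecessor relation is positive existential in $\mathsf{First},\mathsf{Last},\mathsf{Succ}$.

For (1), let $\bar s$ bound the height of a derivation. In (2), the predecessor relation is acyclic. By induction along it, every fact is derivable from standard facts. ∎

## 3. Workspaces and the calculus

### 3.1. Targets

**Definition 3.1 (Target).** A *target* is a finite rooted poset $H$ with a linear order $\sqsubseteq$ on its final points, a chain $w_d\le\dots\le w_1$, and final points $f_1,\dots,f_d$, such that:

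1. distinct points have distinct *names*, where the name of $w$ is $(\min_\sqsubseteq m(w),\max_\sqsubseteq m(w))$;
2. $f_j\in m(w_j)$ for all $j$, and $f_{j+1}\notin m(w_j)$ for $j<d$;
3. $w_d$ is the root, and it is the only non-final point that sees $f_d$.

In the *default target*, $f_1\sqsubset\dots\sqsubset f_d$, $w_1=f_1$, and for $j>1$ the immediate successors of $w_j$ are $w_{j-1}$ and $f_j$.

Let $e$ be the index of a Turing machine, to be chosen in Section 3.4. For $N\ge d$ we define a target $H_N$. Suppose that $N=d\cdot\langle h,s\rangle$, with Cantor's pairing, that $h$ codes a target with at most $N$ final points, and that machine $e$ halts on $h$ within $s$ steps. Then $H_N$ is that target. Otherwise $H_N$ is the default target.

Number the final points of $H_N$ so that $f_j=N-d+j$ and the others are $1,2,\dots$. The order $\sqsubseteq$ need not be the numerical one.

A quadruple $\bar\imath\in[N]^4$ *describes* $w\in H_N$ if $i_1,i_2\in m(w)$ and $(i_3,i_4)$ is the name of $w$. Define the following relations on $[N]$, taken to be empty for $N<d$:

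- $\mathsf{Le}_N(\bar\imath,\bar\jmath)$: the quadruples describe points $w$ and $w'$ with $w\le w'$;
- $\mathsf{Nle}_N(\bar\imath,k,l)$: $\bar\imath$ describes a point that has no successor named $(k,l)$;
- $\mathsf{Btw}_N(k,i,l)$: $k,i,l$ are final points and $k\sqsubseteq i\sqsubseteq l$.

These relations are computable in time polynomial in $N$, uniformly in $e$. Let $\Delta_0$ be given by Lemma 2.2. Add a binary symbol $\mathsf{Meet}$, unary symbols $\mathsf E$ and $\mathsf U_i$ for $i\in\mathbb Z_3$, and the dependencies
$$\mathsf{Succ}(u,v)\to\bigvee_{i\in\mathbb Z_3}\exists z\,\big(\mathsf U_i(u)\wedge\mathsf U_{i+1}(v)\wedge\mathsf E(z)\wedge\mathsf{Meet}(u,z)\wedge\mathsf{Meet}(v,z)\big),\tag{D1}$$
$$\mathsf{First}(u)\to\mathsf{Meet}(u,u),\qquad \mathsf{Last}(u)\to\mathsf{Meet}(u,u)\wedge\mathsf U_0(u).\tag{D2}$$

Let $\Delta$ be the result of making all these dependencies simple, and let $\ell$ be the largest arity occurring in it. Number its relation symbols by $\#R\in\{\ell+5,\dots,K\}$. This defines $K$.

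### 3.2. Workspaces

**Definition 3.2 (Splitting and marking).** A set $Z$ of final points *splits* $x$ if:

- **(S1)** $x$ meets $Z$ and sees a deep $Z$-free point;
- **(S2)** every successor of $x$ that meets $Z$ but does not lie within $Z$ sees a $Z$-pure point.

A *marking* of $x$ consists of such a $Z$ and sets $C_1,\dots,C_K$ of $Z$-pure successors of $x$. The *code* of $y\ge x$ is the set of those $i$ for which $y$ sees a point of $C_i$. We require that points from different $C_i$ are incomparable, and that each set $\{i\}$ and each set $[i]$, for $i\in[K]$, is the code of a $Z$-pure successor of $x$. A *workspace* is a point together with a marking.

**Definition 3.3 (Structure and payload).** A successor of a workspace $x$ is:

- a *link* if its code is $\{3,4\}$;
- a *$j$-slot*, for $j\le\ell$, if its code is $\{3,4,4+j\}$;
- an *$R$-fact*, for $R$ of arity $k$, if its code is $\{3,4,5,\dots,4+k,\#R\}$.

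The structure $\mathfrak S(x)$ has the links as its elements. In it, $R(v_1,\dots,v_k)$ holds if there is an $R$-fact that, for each $j$, sees a $j$-slot that sees $v_j$. We write $\mathsf U=\mathsf U_0\cup\mathsf U_1\cup\mathsf U_2$.

The *payload* is the upset generated by the deep $Z$-free successors of $x$. For a payload point $w$ and $a,b\in m(w)$, a quadruple $\bar v$ of links *fits* $(w,a,b)$ if $a\in m(v_1)$, $b\in m(v_2)$, and both $v_3$ and $v_4$ meet $m(w)$.

We impose seven conditions. The first concerns every splitting, and the others concern every workspace $x$.

- **(A1)** If $Z$ splits $x$, every deep $y>x$ is $Z$-free.
- **(A2)** There are at most $2K-1$ $Z$-pure successors of $x$. Every non-final proper successor of a link is $Z$-pure.
- **(A3)** $\mathfrak S(x)$ satisfies $\Delta$.
- **(A4)** If $\mathsf{Meet}(u,v)$, then $u$ and $v$ see a common final point outside $Z$.
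- **(A5)** There is a $\mathsf{Succ}$-path, possibly a single link, from $\mathsf{First}$ to $\mathsf{Last}$.
- **(A6)** If $w\le w'$ are payload points, $a,b\in m(w)$ and $a',b'\in m(w')$, then $\mathsf{Le}(\bar v,\bar v')$ holds for some $\bar v,\bar v'$ fitting $(w,a,b)$ and $(w',a',b')$.
- **(A7)** Let $w$ be a payload point, $a,b\in m(w)$ and $u,u'\in\mathsf U$. Then either $\mathsf{Nle}(\bar v,u,u')$ holds for some $\bar v$ fitting $(w,a,b)$, or some $w'\ge w$ meets $m(u)$, meets $m(u')$, and lies within $\bigcup\{m(v):\mathsf{Btw}(u,v,u')\}$.

**Lemma 3.4 (Controls).** *Suppose a workspace satisfies the first half of (A2). Then its $Z$-pure successors are points $c_1,\dots,c_K,g_2,\dots,g_K$, where $c_i$ has code $\{i\}$ and $g_j$ has code $[j]$. Moreover $C_i=\{c_i\}$, and $c_i$ has depth $2$. If all of (A2) holds, the non-final proper successors of each link are exactly $c_3$ and $c_4$.*

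*Proof.* The $2K-1$ required codes exhaust the $Z$-pure successors. Each member of $C_i$ has code $\{i\}$, so it is $c_i$. A non-final successor of $c_i$ is $Z$-pure and has a nonempty code contained in $\{i\}$, so it is $c_i$ too. Finally, only $c_3$ and $c_4$ among the $Z$-pure successors have codes contained in $\{3,4\}$. ∎

We call these $2K-1$ points the *controls*. The last condition makes workspaces exist and makes their paths grow.

**Definition 3.5 (Requests and answers).** A *task* consists of a point $y$, deep successors $r_0,\dots,r_d$ of $y$, and a *source* of one of two kinds:

- *(start)* deep successors $p_0,\dots,p_K$ of $y$;
- *(extension)* a successor $t$ of $y$ with a marking $(Z,\bar C)$, where $Z\subseteq m(t)$.

The points $r_j$ and the points of the source must be pairwise apart. The task is a *request at $x$* if $x$ sees $y$ and also sees a deep point apart from $y$.

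Put $B_j=m(r_j)$ for $j\in[d]$. For a start, put $Z=\Gamma=\bigcup_i m(p_i)$ and $B_0=\varnothing$. For an extension, let $\Gamma$ be the set of final points seen by $Z$-pure successors of $t$ with code $[K]$, and let $B_0$ be the set of those seen by $\mathsf{Last}$-links of $t$.

For $j\in[d]$, a point is *$j$-new* if it meets $B_j$ and lies within $\Gamma\cup B_j$. It is a *$j$-bridge* if it meets $B_j$ and lies within $\Gamma\cup B_{j-1}\cup B_j$.

An *answer* to the task is a point $t'$ with a marking $(Z,\bar C')$ such that:

- **(a)** Every final successor of $t'$ is seen by the source or belongs to $B_1\cup\dots\cup B_d$.
- **(b)** For a start, each point of $C_i'$ meets $m(p_0)$ and $m(p_i)$ and lies within their union. For an extension, $\bar C'=\bar C$, and every $Z$-pure successor of $t'$ with nonempty code is a successor of $t$.
- **(c)** Call a link of $t'$ that belongs to a unary relation *inherited* if the task is an extension and the link belongs to the same relation of $\mathfrak S(t)$. Then:
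  - every $\mathsf U_i$-link is inherited or is $j$-new for some $j\equiv i\pmod 3$;
  - every $\mathsf E$-link is inherited or is a $j$-bridge for some $j$;
  - every $\mathsf{Last}$-link is $d$-new;
  - every $\mathsf{First}$-link is $1$-new for a start, and inherited for an extension.
- **(d)** There are $Z$-free successors $w_d\le\dots\le w_1$ of $t'$ such that $w_j$ meets $B_j$ and, for $j<d$, does not meet $B_{j+1}$.

The last condition is the following.

- **(B)** Every request at $x$ has an answer that is a successor of $x$.

An answer is apart from $r_0$, so
$$m(t')\subsetneq m(y).\tag{1}$$

A top-finite poset is *good* if it satisfies (A1)–(A7) and (B). The conditions at $x$ depend only on ${\uparrow}x$. They are vacuous when $x$ has no deep proper successor. In particular the default target is good. In a good poset, an answer to an extension has the same controls as its source, by (b) and Lemma 3.4.

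### 3.3. The axioms

We now express goodness by finitely many formulas. In this subsection the letters $A,B,C,P,Q,X,Y,Z,\Gamma$, with or without indices, are set variables.

Let $\mathrm{code}_I$ be $\bigwedge_{i\in I}\Diamond C_i\wedge\bigwedge_{i\notin I}\neg\Diamond C_i$. Let $\mathrm{link}$, $\mathrm{slot}_j$ and $\mathrm{fact}_R$ be its instances from Definition 3.3. Let $\mathrm{disj}(X_1,\dots,X_k)$ be $\Box\bigwedge_{i<j}\neg(X_i\wedge X_j)$. Define
$$
\begin{aligned}
\mathrm{pure}&:=\delta_2\wedge\mathrm{in}\,Z, \qquad \mathrm{mixed}:=\mathrm{mt}\,Z\wedge\neg\mathrm{in}\,Z,\\
\mathrm{pay}(\theta)&:=\Diamond(\delta_d\wedge\neg\mathrm{mt}\,Z\wedge\Diamond\theta),\\
\mathrm{split}&:=\mathrm{mt}\,Z\wedge\mathrm{pay}(\top)\wedge\Box(\mathrm{mixed}\to\Diamond\mathrm{pure}),\\
\mathrm{codes}&:=\Box\bigwedge_{i\ne j}(C_i\to\neg\Diamond C_j)\wedge\bigwedge_i\big(\Diamond(\mathrm{in}\,Z\wedge\mathrm{code}_{\{i\}})\wedge\Diamond(\mathrm{in}\,Z\wedge\mathrm{code}_{[i]})\big),\\
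\mathrm{mark}&:=\mathrm{split}\wedge\mathrm{codes}\wedge\Box\bigwedge_i(C_i\to\mathrm{pure}),\\
R[\theta_1,\dots,\theta_k]&:=\Diamond\Big(\mathrm{fact}_R\wedge\bigwedge_j\Diamond\big(\mathrm{slot}_j\wedge\Diamond(\mathrm{link}\wedge\theta_j)\big)\Big).
\end{aligned}
$$
Thus $R[\bar\theta]$ says that some tuple in $R$ satisfies $\bar\theta$ coordinatewise. Write $\mathsf U[\theta]$ for $\bigvee_i\mathsf U_i[\theta]$. For unary $R$, write $R\subseteq\theta$ for $\neg R[\neg\theta]$.

The axiom for (A1) is
$$\mathrm{split}\wedge\neg p\to\Box(\delta_d\wedge\mathrm{mt}\,Z\to\neg p).$$

The axioms for (A2)–(A7) have the form $\mathrm{mark}\to\theta$, with $\theta$ as follows.

- **(A2)** $\neg\big(\mathrm{disj}(X_1,\dots,X_{2K})\wedge\bigwedge_i\Diamond(X_i\wedge\mathrm{pure})\big)$, and $\Box\big(\mathrm{link}\wedge X\to\Box(\delta_2\wedge\neg\mathrm{in}\,Z\to X)\big)$.
- **(A3)** For each dependency in $\Delta$, the expression $R[X_1,\dots,X_k]\to\bigvee_jS_j[\theta_{j1},\theta_{j2},\dots]$. Here $\theta_{jb}$ is the conjunction of those $X_a$ for which $x_a=y_b$ occurs in $\varepsilon_j$.
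- **(A4)** $\neg\mathsf{Meet}[\mathrm{in}(Z\vee P),\mathrm{in}(Z\vee\neg P)]$.
- **(A5)** $\mathsf{First}[\neg X]\vee\mathsf{Succ}[X,\neg X]\vee\mathsf{Last}[X]$.
- **(A6)** $\mathrm{pay}(\alpha\wedge\Diamond\alpha')\to\mathsf{Le}[\bar\beta,\bar\beta']$. Here $\alpha=\mathrm{mt}\,A\wedge\mathrm{mt}\,B\wedge\mathrm{in}\,P$ and $\bar\beta=(\mathrm{mt}\,A,\mathrm{mt}\,B,\mathrm{mt}\,P,\mathrm{mt}\,P)$, and $\alpha',\bar\beta'$ use primed variables.
- **(A7)** With the same $\alpha$ and $\bar\beta$,
$$\mathrm{pay}\big(\alpha\wedge\neg\Diamond(\mathrm{mt}\,Q\wedge\mathrm{mt}\,Q'\wedge\mathrm{in}\,Y)\big)\wedge\mathsf U[X\wedge\mathrm{in}\,Q]\wedge\mathsf U[X'\wedge\mathrm{in}\,Q']\to\mathsf{Nle}[\bar\beta,X,X']\vee\mathsf{Btw}[X,\neg\mathrm{in}\,Y,X'].$$

For (B) we need more abbreviations. Put $P^+=P\vee B_1\vee\dots\vee B_d$, $B_{d+1}=\bot$ and $\gamma_0=\top$. With $j$ ranging over $[d]$, let
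$$
\begin{aligned}
\mathrm{new}_j&:=\mathrm{mt}\,B_j\wedge\mathrm{in}(\Gamma\vee B_j),\qquad
\mathrm{br}_j:=\mathrm{mt}\,B_j\wedge\mathrm{in}(\Gamma\vee B_{j-1}\vee B_j),\\
\gamma_j&:=\mathrm{mt}\,B_j\wedge\neg\mathrm{mt}\,B_{j+1}\wedge\Diamond\gamma_{j-1},\\
\mathrm{req}(\theta)&:=\mathrm{disj}(P,B_1,\dots,B_d)\wedge\Diamond(\delta_d\wedge\neg\mathrm{mt}\,Y)\\
&\qquad\wedge\Diamond\Big(\mathrm{in}\,Y\wedge\theta\wedge\Diamond(\delta_d\wedge\neg\mathrm{mt}\,P^+)\wedge\bigwedge_j\Diamond(\delta_d\wedge\mathrm{in}\,B_j)\Big),\\
\mathrm{ans}&:=\mathrm{codes}\wedge\Box\Big(\mathrm{mixed}\to\bigvee_i\Diamond C_i\Big)\wedge\mathrm{in}\,P^+\wedge\Diamond(\neg\mathrm{mt}\,Z\wedge\gamma_d)\\
&\qquad\wedge(\mathsf{First}\subseteq X_{\mathsf{First}})\wedge(\mathsf{Last}\subseteq\mathrm{new}_d)\wedge\Big(\mathsf E\subseteq X_{\mathsf E}\vee\bigvee_j\mathrm{br}_j\Big)\\
&\qquad\wedge\bigwedge_{i\in\mathbb Z_3}\Big(\mathsf U_i\subseteq X_{\mathsf U_i}\vee\bigvee_{j\equiv i}\mathrm{new}_j\Big).
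\end{aligned}
$$

The *start axiom* is
$$\mathrm{disj}(P_0,\dots,P_K)\wedge\mathrm{req}\Big(\bigwedge_{i=0}^K\Diamond(\delta_d\wedge\mathrm{in}\,P_i)\Big)\to\Diamond\mathrm{ans},$$
with the following replacements:

- $P$, $Z$ and $\Gamma$ become $\bigvee_{i=0}^KP_i$;
- $C_i$ becomes $\mathrm{mt}\,P_0\wedge\mathrm{mt}\,P_i\wedge\mathrm{in}(P_0\vee P_i)$;
- $X_{\mathsf{First}}$ becomes $\mathrm{new}_1$;
- $B_0$, $X_{\mathsf E}$ and the $X_{\mathsf U_i}$ become $\bot$.

For extensions, put $\mathrm{ctl}:=\Box(\mathrm{in}\,Z\wedge\bigvee_i\Diamond C_i\to X)$ and
$$\mathrm{src}:=\mathrm{mark}\wedge\mathrm{in}\,P\wedge\mathrm{ctl}\wedge\Box(\mathrm{in}\,Z\wedge\mathrm{code}_{[K]}\to\mathrm{in}\,\Gamma)\wedge(\mathsf{Last}\subseteq\mathrm{in}\,B_0)\wedge\bigwedge_R(R\subseteq X_R),$$
where $R$ ranges over $\mathsf{First},\mathsf E,\mathsf U_0,\mathsf U_1,\mathsf U_2$. The *extension axiom* is
$$\Box(Z\to P)\wedge\Box\bigwedge_i(C_i\to\mathrm{pure})\wedge\mathrm{req}(\Diamond\mathrm{src})\to\Diamond(\mathrm{ans}\wedge\mathrm{ctl}).$$

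Let $L_e$ be $\mathsf{IPC}$ extended by these finitely many axioms.

**Lemma 3.6 (Correspondence).**

1. *Every good poset validates $L_e$.*
2. *A top-finite poset is good if it satisfies (A1) and the axioms are true in it under all shallow valuations.*
3. *The finite posets validating $L_e$ are good, and so are the canonical frames of $L_e$ in finitely many variables.*

*Proof.* (1) Fix a valuation. Where $\mathrm{split}$ is true, the final points satisfying $Z$ give a splitting. Where $\mathrm{mark}$ is true, the $C_i$ give a marking. Each of the axioms for (A1)–(A7) then follows directly from its condition. For (A6) and (A7), choose $a,b\in m(w)$ satisfying $A,B$, and likewise for the primed variables.

If the antecedent of one of the last two axioms holds, its witnesses form a request. In the extension case we intersect $Z$ with $m(t)$. Let $t'$ be an answer. By (a) and the disjointness clauses, the values of $Z,B_1,\dots,B_d$ agree on $m(t')$ with the sets of those names in Definition 3.5. The values of $\Gamma$ and $B_0$ contain the corresponding sets.

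The value of $C_i$ on ${\uparrow}t'$ is $C_i'$. For a start, this follows from (b) and Lemma 3.4, because every control other than $c_i$ meets some $m(p_j)$ with $j\ne0,i$. For an extension, it holds because the value consists of $Z$-pure points and $t,t'$ have the same controls.

Now (S2), Lemma 3.4 and (a)–(d) show that $t'$ satisfies $\mathrm{ans}$, and also $\mathrm{ctl}$ in the extension case.

(2) By (A1), all controls and links are shallow. Give the $h_k$ their intended values, and give $Z,\bar C$ the values in the marking under consideration. The other variables receive these values:

- For (A2) and (A3), use singletons.
- For (A4), use $P=m(u)$.
- For (A5), let $X$ be the set of links reachable from $\mathsf{First}$.
- For (A6) and (A7), use $A=\{a\}$, $B=\{b\}$, $P=m(w)$, $X=\{u\}$ and $Q=m(u)$, and similarly for the primed variables. Let $Y$ be the union in (A7).
- For (B), use $Y=m(y)$, with $P_i=m(p_i)$ or $P=m(t)$, and the actual sets $\Gamma$ and $B_j$. For an extension, let $X$ be the set of controls of $t$, and let $X_R$ be the relation $R$ of $\mathfrak S(t)$.

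With these values, each axiom states its condition. For (B), note that the chain in (d) is strict. It therefore supplies the deep point required by (S1).

(3) For (A1), suppose $x<y$, and let $p$ be a definable upset containing $y$ but not $x$. Shallow valuations are definable by Proposition 2.1, so (2) applies. ∎

### 3.4. The finite model property and the fixed point

**Proposition 3.7.** *$L_e$ has the finite model property.*

*Proof.* Let $\varphi\notin L_e$, and refute it in a canonical frame $W$ in finitely many variables. Regard $\varphi$ as an expression. Let $\Sigma$ be the finite family of the following definable upsets:

- the values of the boxed subexpressions of $\varphi$ under the refuting valuation;
- the values of the boxed subexpressions of the axioms under all shallow valuations;
- all upsets of points of depth at most $d$.

Let $W_0$ be the subposet of points that are maximal in $W\setminus U$ for some $U\in\Sigma$. Its chains have at most $|\Sigma|$ elements. It contains all points of depth at most $d$. Hence it is top-finite and has the same shallow points as $W$.

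Under the valuations just listed, restriction to $W_0$ preserves the truth of the relevant subexpressions. For the only nontrivial induction step, suppose $\Box\theta$ fails in $W$ at $x\in W_0$. Then $x$ sees a maximal point at which $\Box\theta$ fails. This point is in $W_0$, and $\theta$ fails there.

So $W_0$ refutes $\varphi$ and satisfies the axioms under shallow valuations. It inherits (A1) from $W$, because $\mathrm{split}$ is preserved. By Lemma 3.6, $W_0$ validates $L_e$.

The logic of a poset of finite depth is locally tabular [4, §12.4], so it has the finite model property. Hence a finite frame of $L_e$ refutes $\varphi$. ∎

The axioms of $L_e$ are computable from $e$. So the set of targets validating $L_e$ is decidable, uniformly in $e$. By Kleene's recursion theorem, there is an $e$ such that machine $e$ halts exactly on the codes of the targets validating $L_e$. **Fix this $e$, and put $L=L_e$.** Then:

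> **(†)** Every $H_N$ is good, and every good target is $H_N$ for some multiple $N$ of $d$.

## 4. The disjunction property

We first show that every task can be answered, whatever its source looks like. Write $\langle x_1,\dots,x_k\rangle$ for a new point whose proper successors are exactly the successors of the $x_i$.

**Lemma 4.1 (Building an answer).** *Let a task be given in a finite good poset $F$. One can add finitely many points, seen by no point of $F$, among them an answer $t'$ such that ${\uparrow}t'$ is good.*

*Proof.* **Controls and links.** For a start, choose $o_i\in m(p_i)$. Put $c_i=\langle o_0,o_i\rangle$ and $g_j=\langle c_1,\dots,c_j\rangle$, and let $n=0$.

For an extension, use the controls of $t$. By (A5), choose a path $v_1,\dots,v_n$ from $\mathsf{First}$ to $\mathsf{Last}$ in $\mathfrak S(t)$. For $1<i\le n$, choose a link $z_i$ witnessing (D1) for $(v_{i-1},v_i)$. By (D1), (D2) and (A4), we can choose $a_i\in m(v_i)\setminus Z$ for $i\le n$.

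In both cases let $N=n+d$, and choose $a_{n+j}\in B_j$ for $j\in[d]$. For $i>n$ put
$$v_i=\langle c_3,c_4,a_i\rangle,\qquad z_i=\langle c_3,c_4,a_{i-1},a_i\rangle,$$
omitting $z_1$.

**The structure.** On the set of all $v_i$ and $z_i$, take the image under $i\mapsto v_i$ of the model in Lemma 2.2(1). Interpret the remaining symbols as follows:

- $\mathsf E$ consists of the $z_i$;
- $\mathsf{Meet}$ means seeing a common final point outside $Z$;
- $\mathsf U_k$ consists of those among $v_1,\dots,v_n$ that belong to $\mathsf U_k$ in $\mathfrak S(t)$, together with the $v_{n+j}$ for $j\equiv k$.

Then (D1) and (D2) hold, because $3$ divides $d$ and $v_n\in\mathsf U_0$ when $n>0$. Expand this structure to a model $\mathfrak M$ of $\Delta$.

For each element $v$ and each $j\le\ell$, add a slot $s_{v,j}=\langle v,c_{4+j}\rangle$. For each tuple $\bar u$ in a relation $R$, add a fact $\langle s_{u_1,1},\dots,s_{u_k,k},c_{\#R}\rangle$. Facts have depth $5$, so all points used so far are shallow.

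**The payload.** Add a fresh copy of the non-final points of $H_N$, with each final point $i$ replaced by $a_i$. The resulting poset $H$ is a p-morphic image of $H_N$, so it is good by (†) and Lemma 3.6. Its root is deep.

Add an *edge* $\langle a,b\rangle$ for any two distinct final points outside $Z$ that are seen by elements of $\mathfrak M$. Finally, put $t'$ below the controls, links, slots, facts, edges and $H$. With $Z$ and the sets $\{c_i\}$, it is a workspace with structure $\mathfrak M$ and payload $H$. Conditions (a)–(c) hold by construction, and the chain of $H_N$ gives (d).

**Other markings.** Suppose $Z^*\subseteq m(t')$ splits $t'$. All deep proper successors of $t'$ lie in $H$, so by (S1) some $a_i$ is outside $Z^*$. An edge with exactly one end in $Z^*$ would violate (S2). Hence $Z^*\subseteq Z$. This proves (A1), and shows that the payload is $H$ for every marking.

Every $Z^*$-pure successor of $t'$ is one of our $2K-1$ controls. So Lemma 3.4 applies to any marking with first component $Z^*$. All the controls are $Z^*$-pure, and the sets of the marking are the $\{c_i\}$ in some order. The points $g_j$ force this permutation to preserve $[j]$ for every $j\ge2$, so it can at most exchange $1$ and $2$. Consequently every marking gives the same links, slots and facts. Conditions (A2)–(A5) follow.

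For (A6), lift $w\le w'$ and the chosen final points to $H_N$. This gives quadruples describing the two lifts. Their images under $i\mapsto v_i$ fit as required, and together they belong to $\mathsf{Le}$.

For (A7), write $u=v_k$ and $u'=v_l$, and lift $(w,a,b)$ in the same way. If the lift of $w$ has a successor named $(k,l)$, the image of that successor gives the second alternative. Otherwise $\mathsf{Nle}_N$ gives the first.

Finally, in a request at $t'$, the point $y$ and the deep point apart from it are both proper successors of $t'$. They therefore lie in $H$, and the request is answered in $H$. The other points of ${\uparrow}t'$ are shallow or lie in $H$. So ${\uparrow}t'$ is good. ∎

**Proposition 4.2 (Joint embedding).** *The disjoint union of two finite rooted good posets is an upset of a finite rooted good poset.*

*Proof.* Using Lemma 4.1, add an answer to each task in either poset. For every answer $t'$ added, do the same for each task in ${\uparrow}t'$, and continue. Each answer generates finitely many others, and by (1) these see strictly fewer final points. So the process terminates.

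Now add an edge for each pair of distinct final points, and then a root. The edges prevent any splitting of the root. Every request at the root has been answered. Every other point is shallow or belongs to a good upset. ∎

**Corollary 4.3.** *$L$ is consistent and has the DP.*

*Proof.* The one-point poset is good. By Proposition 3.7, any two non-theorems are refuted on finite rooted good posets. Their disjunction is refuted at the root supplied by Proposition 4.2. ∎

## 5. Maximality

### 5.1. Good poset ⇒ good target

A payload can recognize the points of a frame only through their final successors. We therefore have to separate points by adding final points, without disturbing any of the inclusions that our conditions demand.

**Proposition 5.1.** *Every finite good poset $F$ with a deep root is a p-morphic image of a good target.*

The proof occupies this subsection. Fix an answer to each request in $F$.

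**Unravelling.** For each deep $x\in F$, by induction on depth, we construct a finite rooted poset $T(x)$ and a surjective p-morphism $\pi\colon T(x)\to{\uparrow}x$. The map preserves strict order and is the identity on final points. The deep points of $T(x)$ are called *nodes*. For each node $\xi$, the upset ${\uparrow}\xi$ will be a copy of $T(\pi\xi)$.

1. Take a copy of $T(y)$ for each deep $y>x$. These copies, called *blocks*, share only final points.

2. Suppose a block contains a node $\eta$ and successors of $\eta$ whose images are the points of a request at $x$, with $\pi\eta=y$. For each such choice of nodes and request, add one new block. It is a copy of $T(t')$, where $t'$ is the chosen answer. Call its root $\tau'$.

   For an extension with source $t$, represented by the node $\tau$, we also *glue*. For each control or link that is a successor of both $t$ and $t'$, identify its copies in the sets $S(\tau)$ and $S(\tau')$ defined in Step 3.

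   Apply this step to the new blocks as well.

3. Add the remaining points of $m(x)$. Add a fresh copy $S$ of the poset of shallow non-final successors of $x$, in which each point sees the same final points as its original. Add a root $\xi$, and put $S(\xi)=S$.

By (1), we have $t'>x$ in Step 2, and that step terminates. By Lemma 3.4, the glued points and their final successors form isomorphic upsets on the two sides. So gluing does not change the upset of any node, up to isomorphism. In particular, no point of $S(\xi)$ is seen by a node strictly above $\xi$.

**Ordering.** Along with $T(x)$ we define, for each final point $a$, a linear order $\prec_a$ on the non-final points that see $a$.

In Step 1, concatenate the orders of the blocks.

In an instance of Step 2, call the non-final points already present *old*. This includes the glued ones. Call the other non-final points of the added block *fresh*. Insert each fresh point into the gap directly after its last old successor in $\prec_a$, or at the front if it has none. Fresh points in the same gap keep their order from $T(t')$.

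In Step 3, append $S$, with successors first, and then append the root.

The following hold whenever the points mentioned are non-final and see $a$.

- **(O1)** If $u<w$, then $w\prec_a u$.
- **(O2)** If $\xi<\eta$ are nodes and $v\in S(\xi)$, then $\eta\prec_a v$.
- **(O3)** In an instance of Step 2, a fresh point $u$ precedes an old point $w$ provided that all old successors of $u$ that see $a$ precede $w$.

The insertion rule preserves (O1) and gives (O3) for the current instance. It does not change the order of old points. In the added block, the non-final points outside $S(\tau')\cup\{\tau'\}$ see no glued point. So they go to the front, keep their order, and precede $S(\tau')$. This preserves (O2), and it preserves (O3) for the instances inside that block.

**Adding final points.** Let $T=T(x)$ for the root $x$ of $F$. Let $n_a$ be the length of $\prec_a$, and let $k_a(u)\in[n_a]$ be the position of $u$ in it. Form $F^*$ from $T$ by replacing each final point $a$ with final points $(a,0),\dots,(a,n_a)$. For non-final $u$ put
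$$m(u)=\{(a,k): a\in m(\pi u),\ 0\le k\le k_a(u)\}.$$
From now on, $m$ of a point of $F^*$ is computed in $F^*$.

By (O1), $F^*$ is a poset. With $\pi(a,k)=a$, the map $\pi\colon F^*\to F$ is a surjective p-morphism that preserves depth. Because of the points $(a,0)$, two non-final points are apart exactly when their images are. We use the orders through one observation:

> **(∗)** If $u\prec_a w$, then $w$ sees every copy of $a$ that $u$ sees.

**Lemma 5.2.** *$F^*$ is a target.*

*Proof.* Order the final points of $F$ in any way, and order the pairs lexicographically. Let $u$ be non-final, and let $a$ be the greatest member of $m(\pi u)$. The greatest member of $m(u)$ is $(a,k_a(u))$, which determines $u$ among non-final points. The least member has second coordinate $0$, so the name of $u$ is not the name of a final point.

Choose a strict chain $w_d<\dots<w_1$ from the root to a final point $w_1=(a,0)$. Put $f_1=w_1$, and $f_j=(a,k_a(w_j))$ for $j>1$. The other requirements of Definition 3.1 follow from (O1). ∎

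**Lemma 5.3.** *$F^*$ satisfies (A1)–(A7).*

*Proof.* Let $Z^*$ split a node $\xi$. Put $x=\pi\xi$ and $Z=\{a:(a,0)\in Z^*\}$.

The image of a $Z^*$-pure point is $Z$-pure, and the image of a non-final $Z^*$-free point is $Z$-free. By (S1) and (S2), $\xi$ sees a $Z^*$-pure point and a deep $Z^*$-free point. So (S1) holds at $x$. If a successor of $x$ meets both $Z$ and its complement, then any lift of it meets both $Z^*$ and its complement. So (S2) also descends, and $Z$ splits $x$. Moreover:

> **(∗∗)** A non-final successor of $\xi$ with a $Z$-free image is $Z^*$-free.

Indeed, such a point does not lie within $Z^*$. If it met $Z^*$, it would see a $Z^*$-pure point, and its image would meet $Z$. Condition (A1) now follows from (A1) in $F$.

Suppose $(Z^*,\bar C^*)$ is a marking of $\xi$. By (A1), all non-final proper successors of $\xi$ that meet $Z^*$ lie in $S(\xi)$. On $S(\xi)$, the map $\pi$ is an isomorphism onto the shallow non-final successors of $x$. Hence $(Z,\pi\bar C^*)$ is a marking of $x$, and $\pi$ preserves codes on $S(\xi)$. By (A1) in both posets, it induces an isomorphism $\mathfrak S(\xi)\cong\mathfrak S(x)$.

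The $Z^*$-pure successors of $\xi$ inject into the $2K-1$ controls of $x$, and there are at least $2K-1$ of them. So they are exactly the copies of these controls in $S(\xi)$. This gives (A2), (A3) and (A5). The points $(a,0)$ give (A4).

Let $w$ be a payload point of $\xi$. It is seen by a node $\eta>\xi$, and $\pi w$ is a payload point of $x$. By (O2) and (∗), for every link $v$ and every $b\in m(w)$,
$$b\in m(v)\iff \pi b\in m(\pi v).$$
Also $\pi$ maps $m(w)$ onto $m(\pi w)$. So the tuples supplied by (A6) and (A7) in $F$ lift to fitting tuples. In the second alternative of (A7), any lift above $w$ of the witness has the required properties. ∎

**Lemma 5.4.** *$F^*$ satisfies (B).*

*Proof.* Consider a request at a node $\xi$, and write $\rho_j$ for its points $r_j$. Its points are nodes in a single block of ${\uparrow}\xi$.

*Start.* The images form a request at $\pi\xi$. Let $t'$ be its answer, and let $\tau'$ be the root of the block added for these nodes. Nothing was glued, so all non-final points of this block precede the nodes of the request. By (∗), a final successor $(a,k)$ of $\tau'$ is seen by a source node, or by $\rho_j$, exactly when $a$ is seen by the image of that node.

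Mark $\tau'$ using the copies in $S(\tau')$ of the controls of $t'$. The preceding equivalence transfers (S1), (S2) and (a)–(d) from $t'$ to $\tau'$.

*Extension.* Let the source be $\tau$, with marking $(Z^*,\bar C^*)$. Let $(Z,\bar C)$ be the marking of $t=\pi\tau$ obtained in Lemma 5.3. Enlarge $Z$ to
$$Z^+=m(t)\setminus\bigcup\{m(u): u\ge t\text{ is non-final and $Z$-free}\}.$$
A non-final successor of $t$ is $Z^+$-free exactly when it is $Z$-free, and every $Z$-pure point is $Z^+$-pure. Hence $(Z^+,\bar C)$ is also a marking of $t$. It has the same structure and, by (A2), the same controls.

With this marking, the images of our nodes form a request at $\pi\xi$. Let $t'$ be its answer and $\tau'$ the root of the corresponding block. We show that $\tau'$ answers the original request.

**The marking and (b).** Let $u\ge\tau'$ be non-final with $Z^+$-free image. It sees no glued point, so it precedes all old points. We claim that $u$ is $Z^*$-free. Let $(a,k)\in m(u)$.

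If $a\notin m(t)$, then $(a,k)\notin Z^*$, because $Z^*\subseteq m(\tau)$. Otherwise $a\in m(t)\setminus Z^+$, so $a$ is seen by a non-final $Z$-free successor of $t$. A lift of this successor above $\tau$ is old. It sees $(a,k)$ by (∗), and it is $Z^*$-free by (∗∗). This proves the claim.

Every other non-final successor of $\tau'$ belongs to $S(\tau')\cup\{\tau'\}$, by (A1) at $t'$. Its image sees a control, by (S2) at $t'$ or because the image is itself a control. So the point sees a glued control, and the glued controls are $Z^*$-pure.

It follows that $Z^*$ splits $\tau'$ and that $(Z^*,\bar C^*)$ is a marking of $\tau'$. Its structure is the copy of $\mathfrak S(t')$ in $S(\tau')$. Condition (b) follows from (A2) in $F^*$.

**(a).** Let $a\in m(t')$. All old successors of $\tau'$ are proper successors of $\tau$. If $a\in m(t)$, then $\tau'\prec_a\tau$ by (O1) and (O3). Otherwise $a\in m(\pi\rho_j)$ for some $j\in[d]$. Then no old successor of $\tau'$ sees $a$, so $\tau'\prec_a\rho_j$. Now (∗) gives (a).

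It also shows that a successor of $\tau'$ meets $m(\rho_j)$ exactly when its image meets $m(\pi\rho_j)$.

**(d).** Lift the chain given for $t'$, and use the last observation together with the claim above.

**(c).** Inherited links were glued, so they remain inherited. A link of $t'$ that is $j$-new or a $j$-bridge meets $m(\pi\rho_j)$. It is therefore not a successor of $t$, and its copy $v$ is fresh. The old successors of $v$ are the copies of $c_3$ and $c_4$.

Let $a\in m(\pi v)$. If $g_K$ sees $a$, then $v$ precedes the copy of $g_K$ in $\prec_a$, by (O1) and (O3). Otherwise neither $c_3$ nor $c_4$ sees $a$. Then $v$ precedes every old point that sees $a$, including any such node $\rho_i$ or $\mathsf{Last}$-link of $\tau$. By (∗), $v$ is $j$-new, or a $j$-bridge, for the request in $F^*$. ∎

Lemmas 5.2–5.4 prove Proposition 5.1.

**Corollary 5.5 (Completeness for targets).** *Every $\varphi\notin L$ is refuted on $H_N$ for some multiple $N$ of $d$.*

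*Proof.* By Proposition 3.7, $\varphi$ is refuted on a finite rooted good poset. Repeated use of Proposition 4.2 makes the root deep. Now apply Proposition 5.1 and (†). ∎

### 5.2. Large tree ⇒ prescribed payload

Let $\mathcal T$ be a finite tree in which each internal vertex has at least two children. Give each non-root vertex $u$ a variable $q_u$. Define intuitionistic formulas
$$\chi_u=q_u\wedge\bigwedge_{u'\text{ a sibling of }u}\neg q_{u'},\qquad \theta_v=\bigvee_{u\text{ a child of }v}(\chi_u\to\theta_u),$$
where the empty disjunction is $\bot$. Let $\theta_{\mathcal T}$ be the formula at the root. Let $\kappa_u$ be the conjunction of the formulas $\chi$ along the path to $u$.

**Lemma 5.6.** *Łukasiewicz's rules reject $\theta_{\mathcal T}$.*

*Proof.* We use induction from the leaves. Substituting $\top$ for $q_u$ and $\bot$ for the variables of its siblings turns $\chi_u\to\theta_u$ into a formula equivalent to $\theta_u$. So each disjunct of $\theta_v$ is rejected, and hence so is $\theta_v$. ∎

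**Proposition 5.7.** *For every $\varphi\notin L$ there are a tree $\mathcal T$ and a substitution $\sigma$ such that $\sigma\varphi\to\theta_{\mathcal T}\in L$.*

*Proof.* By Corollary 5.5, some valuation $V$ refutes $\varphi$ at the root of $H_N$, where $N=nd$.

**The tree.** Let $\Lambda$ be the full binary tree with $d$ levels. Define trees by listing the subtrees at the children of their roots:

- $\mathcal Y_1$ has $(K+1)+(d+1)$ copies of $\Lambda$;
- $\mathcal X_i$ has $\mathcal Y_i$ and one copy of $\Lambda$;
- $\mathcal Y_{i+1}$ has $\mathcal X_i$ and $d+1$ copies of $\Lambda$.

Let $\mathcal T=\mathcal X_n$. For each $i$, choose $d$ of the copies of $\Lambda$ attached to the root of $\mathcal Y_i$, and number their roots $(i-1)d+1,\dots,id$. This gives formulas $\kappa_1,\dots,\kappa_N$.

Suppose $\theta_{\mathcal T}$ fails at a point $x$ of a model on a finite good poset. Unfolding the formula gives points $x_v\ge x$, for $v\in\mathcal T$, such that $x_v\vDash\kappa_v$ and $x_v\le x_u$ whenever $u$ is a child of $v$. Incomparable vertices have inconsistent formulas $\kappa$, so their points are apart. Hence all these inequalities are strict, and the points at the roots of the copies of $\Lambda$ are deep.

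Put $D_j=m(x_j)$ for $j\in[N]$, and $D_0=\varnothing$. We say that the members of $D_j$ have *level* $j$.

**The workspace.** At the point for $\mathcal X_1$ there is a start request with $B_j=D_j$ for $j\in[d]$. Let $t_1$ be an answer. Its set $Z$ is disjoint from every $D_j$.

Given $t_i$ above the point for $\mathcal X_i$, there is an extension request at the point for $\mathcal X_{i+1}$ with $B_j=D_{id+j}$ for $j\in[d]$. Its source is $t_i$, with $Z$ restricted to $m(t_i)$. Let $t_{i+1}$ be an answer. By (a), it is again marked with $Z$.

By (c) and induction, the workspace $t=t_n$ has these properties:

- each $\mathsf{First}$-link lies within $Z\cup D_1$, and each $\mathsf{Last}$-link lies within $Z\cup D_N$;
- each $\mathsf U_i$-link lies within $Z\cup D_j$ for some $j\equiv i\pmod 3$;
- each $\mathsf E$-link lies within $Z\cup D_{j-1}\cup D_j$ for some $j$.

For a link $v$, put $\lambda(v)=j$ if $\varnothing\ne m(v)\setminus Z\subseteq D_j$, and put $\lambda(v)=0$ if there is no such $j$. By (D2) and (A4), $\lambda$ maps $\mathsf{First}$ into $\{1\}$ and $\mathsf{Last}$ into $\{N\}$.

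Suppose $\mathsf{Succ}(u,v)$. By (D1) and (A4), the numbers $\lambda(u)$ and $\lambda(v)$ are nonzero and differ by at most $1$, and $\lambda(v)\equiv\lambda(u)+1\pmod 3$. So $\lambda(v)=\lambda(u)+1$.

The image of $\mathfrak S(t)$ under $\lambda$ satisfies $\Delta_0$. By Lemma 2.2(2), $\lambda$ therefore maps $\mathsf{Le},\mathsf{Nle},\mathsf{Btw}$ into $\mathsf{Le}_N,\mathsf{Nle}_N,\mathsf{Btw}_N$. By (A5) and (D1), every $j\in[N]$ is $\lambda(u)$ for some $u\in\mathsf U$.

**The p-morphism.** Let $w$ be a payload point. By (A6), every member of $m(w)$ has a level, and that level is a final point of $H_N$. Choose $a,b\in m(w)$ of $\sqsubseteq$-least and $\sqsubseteq$-greatest level.

Suppose that $\bar v$ fits $(w,a,b)$ and that $\bar\imath=\lambda\bar v$ describes a point $h$. Then $i_1$ and $i_2$ are the least and greatest levels in $m(w)$, and $i_3,i_4$ are also levels in $m(w)$. Since $\bar\imath$ describes $h$, we have $i_3\sqsubseteq i_1$ and $i_2\sqsubseteq i_4$. So the name of $h$ is $(i_1,i_2)$.

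By (A6), the pair of least and greatest levels in $m(w)$ is therefore the name of a unique point $f(w)\in H_N$, and the map $f$ preserves order.

Let $h'\ge f(w)$ have name $(k,l)$. Apply (A7) to $(w,a,b)$ and to links $u,u'\in\mathsf U$ with $\lambda(u)=k$ and $\lambda(u')=l$. The first alternative is impossible, since $\lambda\bar v$ would describe $f(w)$. The second gives $w'\ge w$ whose least and greatest levels are $k$ and $l$. Hence $f(w')=h'$, and $f$ is a p-morphism.

The point $w_d$ from condition (d) for $t$ is a payload point, and it meets both $D_{N-1}$ and $D_N$. So $f(w_d)$ is non-final and sees the final point $N=f_d$. By Definition 3.1(3), it is the root.

**The substitution.** For $h\in H_N$ with name $(k,l)$, let $\nu_h$ be the expression
$$\Diamond\kappa_k\wedge\Diamond\kappa_l\wedge\bigwedge\{\neg\Diamond\kappa_i: i\in[N],\ \text{not }\mathsf{Btw}_N(k,i,l)\}.$$
A final point of level $j$ satisfies $\kappa_i$ exactly when $i=j$. So a payload point $w$ satisfies $\nu_h$ exactly when $f(w)=h$.

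Let $\sigma(p)$ be the intuitionistic formula equivalent to $\Box\bigvee_{h\in V(p)}\nu_h$. This substitution depends only on $H_N$ and $V$. On the payload, $\sigma(p)$ defines $f^{-1}[V(p)]$. Hence $\sigma\varphi$ fails at $w_d$, and therefore at $x$.

We have shown that $\sigma\varphi\to\theta_{\mathcal T}$ is valid on all finite frames of $L$. By Proposition 3.7 it belongs to $L$. ∎

*Proof of Theorem 1.2.* Take $d>n$. Part (1) follows from the definition of $L$ and Proposition 3.7.

By Corollary 4.3, no theorem of $L$ is rejected. By Proposition 5.7 and Lemma 5.6, every non-theorem is rejected. This proves (3).

A consistent extension of $L$ with the DP contains no rejected formula, so it equals $L$. This proves (2).

Finally, the antecedent of each axiom requires a deep point, which gives (4). ∎

## 6. Discussion and open problems

The calculi constructed here do not contain the Kreisel–Putnam axiom. A consistent logic with that axiom and the DP is contained in $\mathsf{ML}$ [14, 20]. If it is DP-maximal it equals $\mathsf{ML}$, and so it is not finitely axiomatizable.

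Our axioms can be computed from $d$, but they contain the description of a machine and are very long.

**Problem 6.1 (Small axioms).** What is the least number of variables in an axiomatization of a DP-maximal logic?

The edges used in Section 4 give our frames unbounded branching. The logic of finite binary trees has DP-maximal extensions, but our construction says nothing about them.

**Problem 6.2 (Bounded branching).** Is some DP-maximal extension of the logic of finite binary trees finitely axiomatizable?

## 7. Methodology and context

The starting point was the paper of Almeida and Knudstorp [1]. Their tiling posets record relations by points with prescribed successors, and our links and facts do the same. No theorem of [1] is used in the proofs.

Several other ideas have known sources. Proving maximality by substitutions that depend only on final points goes back to Levin [12], and negative substitutions are central in the work of Ferrari and Miglioli [8]. Proposition 3.7 combines Fine's selection of maximal points [9] with the idea behind McKay's theorem on essentially negative axioms [16], namely that only finitely many instances of an axiom matter. The appeal to the recursion theorem is analogous to the construction of fixed-point tile sets [6].

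The construction and the text were produced by a language model. The proofs have not been formally verified.
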